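\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{MainCorollary}[MainTheorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\Zig}{\mathsf{Z}}
\newcommand{\ze}{\mathsf{e}}
\newcommand{\za}{\mathsf{a}}
\newcommand{\zc}{\mathsf{c}}
\newcommand{\zx}{\mathsf{x}}
\newcommand{\bi}{{\boldsymbol{i}}}
\newcommand{\bj}{{\boldsymbol{j}}}
\newcommand{\bl}{{\boldsymbol{l}}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
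\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Mat}{\mathcal{M}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\iso}{\stackrel{\sim}{\longrightarrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\Pol}{Pol}

\begin{document}

\title[RoCK blocks and Turner doubles]{RoCK blocks, Turner doubles and the polynomial representation of KLR algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20C08, 20C30, 20G43}

\begin{abstract}
Turner conjectured, and Evseev and Kleshchev proved, that RoCK blocks of Hecke algebras are Morita equivalent to certain double algebras. We give a short proof of this theorem in its graded and integral form. It rests on two computations in the polynomial representation of the KLR algebra, and it needs neither imaginary Schur--Weyl duality nor any other part of the theory of semicuspidal modules.
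\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $e\ge2$, and let $q$ be an element of quantum characteristic $e$ in a field $\F$. The blocks $H_\al(q)$ of the Hecke algebras of symmetric groups are labelled by the elements $\al=\cont(\rho)+d\de$ of the root lattice of type $A^{(1)}_{e-1}$, where $\rho$ is an $e$-core and $d$ is the weight of the block. By a theorem of Chuang and Rouquier \cite{CR}, the derived category of $H_\al(q)$ does not depend on $\rho$. One may therefore choose $\rho$ to be a $d$-Rouquier core (see \S\ref{SSAb}), and the block is then called a {\em RoCK block}. Moreover, $H_\al(q)$ is obtained by extending scalars from a graded $\Z$-algebra, the cyclotomic KLR algebra $R^{\La_0}_\al$, see \cite{BK1,R}.

Turner \cite[Conjecture 165]{Tu} proposed a description of RoCK blocks by the following algebras. Let $P_Q$ be the path ring of a quiver $Q$ of type $A_{e-1}$ modulo paths of length two. We grade it by path length and regard it as a superalgebra by reducing degrees modulo $2$. Put $X:=M_n(P_Q)$ and $\Inv^fX:=(X^{\otimes f})^{\Si_f}$, where permutations act with the usual signs. The componentwise product and the deconcatenation coproduct make $\Inv X:=\bigoplus_f\Inv^fX$ a superbialgebra, so its graded dual is both a superalgebra and an $\Inv X$-bimodule. The {\em Turner double} is
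\[
D_Q(n,d):=\bigoplus_{f=0}^d\Inv^fX\otimes(\Inv^{d-f}X)^*,
\]
with multiplication
\[
(\xi\otimes x)(\eta\otimes y)=\sum(-1)^{\bar\xi_{(1)}(\bar\xi_{(2)}+\bar\eta+\bar x)+\bar\eta_{(1)}\bar x}\,
\xi_{(2)}\eta_{(1)}\otimes(x\cdot\eta_{(2)})(\xi_{(1)}\cdot y).
\]
Here bars denote parities. The dual of the degree $m$ part of $\Inv^fX$ is placed in degree $2f-m$, and $D_Q(n,d)$ is then a graded $\Z$-algebra. Our purpose is to give a new proof of the following result.

\begin{MainTheorem}[Evseev--Kleshchev \cite{EK2}]\label{TA}
Let $n\ge d\ge1$, let $\rho$ be a $d$-Rouquier core, and put $\al=\cont(\rho)+d\de$. Then there is a graded Morita equivalence over $\Z$ between $R^{\La_0}_\al$ and $D_Q(n,d)$.
\end{MainTheorem}

Together with the results of \cite{BK1,R,CR} recalled above, this gives:

\begin{MainCorollary}
For $n\ge d$, the algebra $D_Q(n,d)\otimes\F$ is Morita equivalent to every RoCK block $H_\al(q)$ of weight $d$, and derived equivalent to every block of weight $d$.
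\end{MainCorollary}

To our knowledge, the proof in \cite{EK2} has so far been the only one; it is adapted to double covers in \cite{K3}. That proof builds on the classification of irreducible semicuspidal modules \cite{K1}, imaginary Schur--Weyl duality \cite{KM1}, the description of imaginary strata by affine zigzag algebras \cite{KM2}, Evseev's work on RoCK blocks \cite{Ev}, and the maximality theorem for doubles \cite[Theorem 6.6]{EK1}. It also requires a count of colored tableaux by the Littlewood--Richardson rule.

We use none of these. Apart from classical facts on partitions and Schur algebras, we quote general properties of KLR algebras (Section~\ref{SKLR}) and a description of the double by generators (Theorem~\ref{TDouble}). The former have nothing to do with the RoCK condition, and the latter does not involve blocks or KLR algebras.

The proof is driven by two identities. Both come from the polynomial representation, and both are stated here informally.
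\begin{enumerate}
\item[(i)] Consider the crossing of two groups of strands, each of weight $\de$. After a constant is added, it equals $\varphi+\De/(z_2-z_1)$, where $\varphi$ is an intertwiner and $\De$ is the Casimir element of the zigzag algebra $\Zig$ (Lemma~\ref{LKey}).
\item[(ii)] Splitting a Gelfand--Graev idempotent $\ga_\la$ into thin strands and merging them again gives $|\Si_\la|\,\ga_\la$ (Lemma~\ref{LBubble}).
\end{enumerate}

The first identity yields all relations of the wreath product $W_d=\Zig^{\otimes d}\rtimes\Si_d$. A short abacus count then identifies $W_d$ with an idempotent truncation of the block. The second identity shows that, over $\Q$, the idempotent $\ga_\la$ is equivalent to a signed symmetrizer in $W_d$. This embeds the double in the rational form of an algebra $E$ built from the $\ga_\la$, and the generators of the double land in $E$. Since both algebras are symmetric, they coincide. The map in \cite{EK2} goes in the opposite direction, from $E$ to a generalized Schur algebra, and for that one must determine the $W_d$-module attached to each $\ga_\la$ over $\Z$. We never have to do so.

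Several ingredients are borrowed. The plan of using Gelfand--Graev idempotents, the wreath product, symmetric forms and a final count of simple modules is that of \cite{EK2}; the idempotents come from \cite{KM1}. The relations in Theorem~\ref{TTheta} were found by Kleshchev and Muth \cite{KM2}, and the isomorphism of Theorem~\ref{TXi} is due to \cite{Ev,EK2}. We prove both afresh. Lemma~\ref{LOrders} is a variant of \cite[Theorem 6.6]{EK1} and of the quasi-unit criterion of \cite{K2}, and Lemma~\ref{LAb} is close to \cite[Lemma 4]{CK}. The elements $\varphi$ are normalizations of the $R$-matrices of \cite{KKK}, which also enter Murata's recent work on imaginary Schur--Weyl duality \cite{Mu}. Polynomial formulas for merges and splits appear in \cite{SW}. For $e=2$, Maksimau and Minets \cite{MM} obtained geometrically a description of the semicuspidal algebra by such formulas, in which the fraction $\De/(z_2-z_1)$ already occurs.

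Sections~\ref{SPrel}--\ref{SKLR} collect the background. The two identities are proved in Section~\ref{SAdm}. In Section~\ref{SRock} we find $W_d$ inside the RoCK block, and in Section~\ref{SMain} we deduce Theorem~\ref{TA}.

\section{Preliminaries}\label{SPrel}

We write $[a,b]$ for the set of integers $m$ with $a\le m\le b$. We identify $I:=\Z/e\Z$ with $[0,e-1]$ whenever inequalities are involved, and put $J:=[1,e-1]$. For $j\in J$, let $\zeta_j:=(-1)^{j+1}$. The number of $J$-tuples of partitions of total size $d$ is denoted by $p_J(d)$.

\subsection{Symmetric algebras}
For a $\Z$-module $V$ and a commutative ring $\Bbbk$, put $V_\Bbbk:=V\otimes_\Z\Bbbk$. If $V$ is graded, $V^m$ is its component of degree $m$, and $V\langle m\rangle$ is $V$ with all degrees raised by $m$.

A finite-dimensional algebra $A$ over a field is {\em symmetric} if it has a linear form $\mathsf t$ such that the pairing $\mathsf t(xy)$ is symmetric and non-degenerate. In this case $M_n(A)$ is symmetric, and the restriction of $\mathsf t$ makes $\xi A\xi$ symmetric for any idempotent $\xi$.

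\begin{Lemma}\label{LOrders}
Let $E$ be a ring which is $\Z$-free of finite rank, and let $T$ be a unital subring. Suppose that $T_{\F_p}$ and $E_{\F_p}$ are symmetric for every prime $p$, and that some idempotent $\xi\in T$ satisfies
\[
\xi T\xi=\xi E\xi,\qquad T_\Q\xi T_\Q=T_\Q.
\]
Then $T=E$.
\end{Lemma}

\begin{proof}
As $1\in T_\Q\xi T_\Q$, we have $E_\Q\subseteq T_\Q\xi E_\Q\xi T_\Q=T_\Q$. So $T$ has finite index in $E$, and it is enough to show that the natural map $\iota\colon T_{\F_p}\to E_{\F_p}$ is injective for each $p$.

Choose symmetrizing forms $\mathsf t$ on $T_{\F_p}$ and $\mathsf t'$ on $E_{\F_p}$. Since $\mathsf t'\circ\iota$ vanishes on commutators, there is a central $z\in T_{\F_p}$ with $\mathsf t'(\iota(x))=\mathsf t(zx)$ for all $x$. Then $z\ker\iota=0$, so it suffices to prove that $z$ is invertible.

The map $\iota$ identifies $\xi T_{\F_p}\xi$ with $\xi E_{\F_p}\xi$, on which $\mathsf t'$ is non-degenerate. Hence $z\xi$ is invertible in $\xi T_{\F_p}\xi$. The ring $T_{\F_p}$ is finite, so $z^m$ is an idempotent for some $m>0$, and then $z^m\xi=\xi$. Lift $1-z^m$ to an idempotent $b\in T_{\Z_p}$. The direct summand $bT_{\Z_p}\xi$ of $T_{\Z_p}$ vanishes modulo $p$, so it is zero. As $\xi$ generates $T_{\Q_p}$ as an ideal, $b=0$. Thus $z^m=1$.
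\end{proof}

\subsection{Compositions and permutation modules}
All parts of our compositions are positive. A composition $\la$ of $m$ cuts $[1,m]$ into consecutive segments, which we also call its parts. Let $\Si_\la\le\Si_m$ be the corresponding Young subgroup, and let $\zx_\la\in\Z\Si_m$ be the sum of its elements. We write $s_t$ for the transposition $(t,t+1)$.

If $\Si_\la\le\Si_\mu$, we have the {\em merge} $\zx_\la\Z\Si_m\to\zx_\mu\Z\Si_m$, $\zx_\la\mapsto\zx_\mu$, and the {\em split}, which is the inclusion $\zx_\mu\Z\Si_m\subseteq\zx_\la\Z\Si_m$. The next fact is standard, cf.\ \cite[Section 4]{BEEO}.

\begin{Lemma}\label{LWeb}
Every homomorphism $\zx_\la\Z\Si_m\to\zx_\mu\Z\Si_m$ is a $\Z$-linear combination of composites of merges and splits.
\end{Lemma}

\begin{proof}
The maps sending $\zx_\la$ to the sum over an $(\Si_\mu,\Si_\la)$-double coset form a basis. Each of them is a split, followed by a rearrangement of parts, followed by a merge. So it suffices to treat the interchange of two adjacent parts $a,b$. The composite of the merge $(a,b)\to(a+b)$ and the split $(a+b)\to(b,a)$ is the sum of all basis elements for $(a,b)$ and $(b,a)$. One of these is the interchange. The others involve only the interchange of parts $a-k,b-k$ with $k>0$, so induction applies.
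\end{proof}

\section{Wreath products and doubles}\label{SZig}

\subsection{The zigzag algebra}
The {\em zigzag algebra} $\Zig$ is a graded ring with the following $\Z$-basis: orthogonal idempotents $\ze_j$ with sum $1$, elements $\za^{k,j}\in\ze_k\Zig\ze_j$ of degree $1$, and elements $\zc_j\in\ze_j\Zig\ze_j$ of degree $2$, where $j,k\in J$ and $|k-j|=1$. We have $\za^{j,k}\za^{k,j}=\zc_j$, and all other products of two basis elements of positive degree vanish. The rank of $\Zig$ is $4e-6$.

Let $W_d:=\Zig^{\otimes d}\rtimes\Si_d$, where $\Si_d$ has degree $0$ and permutes the factors without signs. We write $x[t]$ for $x\in\Zig$ placed in the $t$th factor, and $\ze_\bj:=\ze_{j_1}\otimes\dots\otimes\ze_{j_d}$ for $\bj\in J^d$.

The Casimir element of $\Zig$ is
\[
\De:=\sum_{j}(\zc_j\otimes\ze_j+\ze_j\otimes\zc_j)+\sum_{|k-j|=1}\za^{k,j}\otimes\za^{j,k}.
\]
It is symmetric in the two factors and satisfies $\De(x\otimes y)=(y\otimes x)\De$. Let $\De_{r,t}\in\Zig^{\otimes d}$ be $\De$ placed in the factors $r\neq t$. Then
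\begin{equation}\label{ECas}
\De_{r,t}\,x=(r,t)(x)\,\De_{r,t}\qquad(x\in\Zig^{\otimes d}).
\end{equation}

\subsection{Colored permutation modules}\label{SSCol}
A {\em colored composition} $\la$ of $d$ is a composition in which every part carries a color $j\in J$. It is {\em sorted} if the colors weakly increase. Put $\ze_\la:=\ze_\bj$, where $j_t$ is the color of the part containing $t$. Let $\eps_\la$ be the linear character of $\Si_\la$ with $\eps_\la(s_t)=\zeta_{j_t}$, and set
\[
m_\la:=\ze_\la\sum_{g\in\Si_\la}\eps_\la(g)g,\qquad M_\la:=m_\la W_d.
\]
Note that $m_\la^2=|\Si_\la|m_\la$. Since $\ze_\la W_d$ is a free left $\Z\Si_\la$-module, we have $M_\la\cong\eps_\la\otimes_{\Z\Si_\la}\ze_\la W_d$, which is the definition used in \cite{EK1,EK2}. If a permutation $g$ rearranges the parts of $\la$ into $\mu$, then left multiplication by $g$ is an isomorphism $M_\la\iso M_\mu$ of degree $0$.

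We say that $\la$ {\em refines} $\mu$ if $\ze_\la=\ze_\mu$ and $\Si_\la\le\Si_\mu$. There is then a {\em merge} $M_\la\to M_\mu$, $m_\la\mapsto m_\mu$, and a {\em split} $M_\mu\subseteq M_\la$.

Let $\la,\mu$ be sorted. Then $\ze_\mu W_d^0\ze_\la=0$ unless $\ze_\la=\ze_\mu$. In the latter case it is the group ring of $\prod_j\Si_{d_j}$, where $d_j$ is the sum of the parts of color $j$. Write $\la^{(j)}$ for the composition of $d_j$ formed by these parts of $\la$. Twisting the factors with even $j$ by the sign character, we get
\begin{equation}\label{EDeg0}
\Hom_{W_d}(M_\la,M_\mu)^0\cong\bigotimes_{j\in J}\Hom_{\Si_{d_j}}\big(\zx_{\la^{(j)}}\Z\Si_{d_j},\zx_{\mu^{(j)}}\Z\Si_{d_j}\big)
\end{equation}
if $\ze_\la=\ze_\mu$, and the left side is zero otherwise. These isomorphisms respect composition, merges and splits.

\subsection{Turner doubles}\label{SSDouble}
Fix $n\ge d\ge 1$. Let $\Mat$ be the set of non-negative integer matrices with rows $[1,n]$, columns $J$ and total sum $d$. We color each entry by its column. Reading the non-zero entries of $A\in\Mat$ row by row gives a colored composition $\row A$, and reading them column by column gives a sorted one, $\col A$. Put
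\[
S:=\End_{W_d}\Big(\bigoplus_{A\in\Mat}M_{\row A}\Big),
\]
and let $\xi_A\in S$ be the projection onto the summand indexed by $A$. The algebra $S$ is non-negatively graded.

Suppose that $A,A'\in\Mat$ agree outside the first row, and that their first rows are the $k$th and the $j$th unit vector respectively. For $x\in\ze_j\Zig\ze_k$, left multiplication by $x[1]$ gives a homomorphism
\begin{equation}\label{EGen}
M_{\row A}\to M_{\row A'},\qquad m_{\row A}\mapsto m_{\row A'}\,x[1],
\end{equation}
which we view as an element of $\xi_{A'}S\xi_A$. Let $T$ be the subring of $S$ generated by $S^0$ and all maps \eqref{EGen}. The following is all we need to know about doubles.

\begin{Theorem}[{\cite[Section 4 and Theorem 7.7]{EK1}}]\label{TDouble}
The graded algebras $D_Q(n,d)$ and $T$ are isomorphic, and $D_Q(n,d)_\Bbbk$ is symmetric for every field $\Bbbk$.
\end{Theorem}

Let $\xi$ be the sum of the $\xi_A$ over those $A$ whose first $d$ rows are unit vectors.

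\begin{Lemma}\label{LT}
We have:
\begin{enumerate}
\item[{\rm(i)}] $\xi T\xi=\xi S\xi$ and $T_\Q\xi T_\Q=T_\Q$;
\item[{\rm(ii)}] if $\Bbbk$ is an algebraically closed field, then $T_\Bbbk$ has $p_J(d)$ simple modules.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The image of $\xi$ is $\bigoplus_\bj\ze_\bj W_d=W_d$, so $\xi S\xi=W_d$. This ring is generated by $W_d^0$ and the elements $x[1]$, and so it lies in $T$. For $\la=\row A$, the inclusion $M_\la\subseteq\ze_\la W_d$ followed by left multiplication by $m_\la$ is $|\Si_\la|$ times the identity. Both maps have degree $0$, whence $|\Si_\la|\xi_A\in T\xi T$.

(ii) The simple $T_\Bbbk$-modules are those of $T^0_\Bbbk=S^0_\Bbbk$. Using $M_{\row A}\cong M_{\col A}$ and \eqref{EDeg0}, we see that $S^0$ is the direct sum of the tensor products $\bigotimes_jS(n,d_j)$ of classical Schur algebras over all $(d_j)_{j\in J}$ with sum $d$. As $n\ge d_j$, the simple $S(n,d_j)_\Bbbk$-modules are labelled by the partitions of $d_j$, see \cite[(3.5a)]{Gr}.
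\end{proof}

\section{KLR algebras}\label{SKLR}

Let $\al_i$ and $\La_i$, for $i\in I$, be the simple roots and fundamental weights of type $A^{(1)}_{e-1}$. Thus $(\al_i,\al_j)=2\de_{i,j}-\de_{i+1,j}-\de_{i,j+1}$ and $(\La_i,\al_j)=\de_{i,j}$. On the root lattice the form is positive semidefinite, with radical spanned by $\de:=\sum_i\al_i$. For $\theta\in\sum_i\Z_{\ge0}\al_i$, let $I^\theta$ be the set of words $\bi=i_1\dots i_m$ of {\em weight} $\al_{i_1}+\dots+\al_{i_m}=\theta$.

\subsection{The polynomial representation}
Put $Q_{i,i}:=0$ and $Q_{i,j}(u,v):=(v-u)^{\de_{i+1,j}}(u-v)^{\de_{i,j+1}}$ for $i\ne j$. The {\em KLR algebra} $R_\theta$ is the ring generated by orthogonal idempotents $1_\bi$ $(\bi\in I^\theta)$ with sum $1$, elements $y_1,\dots,y_m$ commuting with each other and with the $1_\bi$, and elements $\psi_1,\dots,\psi_{m-1}$, subject to
\begin{gather*}
\psi_r1_\bi=1_{s_r\bi}\psi_r,\qquad\psi_r\psi_t=\psi_t\psi_r\quad(|r-t|>1),\qquad\psi_r^21_\bi=Q_{i_r,i_{r+1}}(y_r,y_{r+1})1_\bi,\\
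(\psi_ry_t-y_{s_r(t)}\psi_r)1_\bi=\de_{i_r,i_{r+1}}(\de_{t,r+1}-\de_{t,r})1_\bi,\\
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)1_\bi=\de_{i_r,i_{r+2}}\tfrac{Q_{i_r,i_{r+1}}(y_{r+2},y_{r+1})-Q_{i_r,i_{r+1}}(y_r,y_{r+1})}{y_{r+2}-y_r}1_\bi.
\end{gather*}
It is graded by $\deg y_r=2$ and $\deg\psi_r1_\bi=-(\al_{i_r},\al_{i_{r+1}})$. We think of $\psi_r$ as a crossing of two labelled strands. Juxtaposition embeds $R_\theta\otimes R_\eta$ in $R_{\theta+\eta}$, non-unitally, and we write $x\otimes y$ also for the image. For $w\in\Si_m$, let $\psi_w$ be the product of the $\psi_r$ along a chosen reduced word for $w$.

Let $\theta=\sum_in_i\al_i$, and let $\PP$ be the polynomial ring over $\Z$ in variables $x_{i,t}$ with $i\in I$ and $t\in[1,n_i]$. In any word $\bi\in I^\theta$, we attach the variable $x_{i,t}$ to the $t$th occurrence of the letter $i$. Put $\Pol:=\bigoplus_{\bi\in I^\theta}\PP1_\bi$.

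\begin{Theorem}[{\cite[\S2.3]{KL}, \cite[Theorem 3.7 and Proposition 3.12]{R}}]\label{TBasis}
The elements $\psi_wy_1^{k_1}\cdots y_m^{k_m}1_\bi$ form a $\Z$-basis of $R_\theta$. Moreover, $R_\theta$ acts faithfully on $\Pol$ as follows. The idempotents $1_\bi$ act as the projections. If $x$ and $x'$ are the variables attached to the positions $r$ and $r+1$ of $\bi$, then $y_r(F1_\bi)=xF1_\bi$ and
\[
\psi_r(F1_\bi)=
\begin{cases}
(x'-x)^{-1}(F-F|_{x\leftrightarrow x'})\,1_\bi&\text{if }i_{r+1}=i_r,\\
(x'-x)F\,1_{s_r\bi}&\text{if }i_{r+1}=i_r+1,\\
F\,1_{s_r\bi}&\text{otherwise.}
\end{cases}
\]
\end{Theorem}

Multiplication by any element of $\PP$ is thus given by an element of $R_\theta$, and we regard $\PP$ as a subring. Polynomials which are symmetric in each family $x_{i,1},\dots,x_{i,n_i}$ are central.

For $\bi,\bj\in I^\theta$, put $\psi(\bj,\bi):=\psi_w1_\bi$, where $w$ is the shortest permutation taking $\bi$ to $\bj$. No two strands with the same label cross, so
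\begin{equation}\label{EPsi}
\psi(\bj,\bi)\colon\ F1_\bi\mapsto F\prod(x_{i+1,t}-x_{i,r})\,1_\bj.
\end{equation}
The product is over those $(i,r,t)$ for which the $r$th letter $i$ precedes the $t$th letter $i+1$ in $\bi$ but not in $\bj$.

\subsection{Divided powers}\label{SSDiv}
We recall some facts on the nil-Hecke algebra $R_{m\al_i}$, see \cite[\S2.2]{KL}. If $w_0\in\Si_m$ is the longest element, then $\psi_{w_0}$ acts by
\begin{equation}\label{EDem}
F\mapsto\sum_{g\in\Si_m}g\Big(F\prod_{r<t}(y_t-y_r)^{-1}\Big),
\end{equation}
and it sends $y_2y_3^2\cdots y_m^{m-1}$ to $1$. Hence $1_{i^{(m)}}:=\psi_{w_0}y_2y_3^2\cdots y_m^{m-1}$ is an idempotent of degree $0$, acting as a projection onto the symmetric polynomials. The identity of $R_{m\al_i}$ is a sum of $m!$ orthogonal idempotents equivalent to $1_{i^{(m)}}$.

\subsection{Cyclotomic quotients}\label{SSCyc}
Let $N\in\Z$ and $\La:=\La_N$, the index being read modulo $e$. The algebra $R^\La_\theta$ is the quotient of $R_\theta$ by the relations $y_1^{(\La,\al_{i_1})}1_\bi=0$. A different choice of $N$ only rotates the labels in $I$.

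The {\em residue} of a node $(r,s)$ of a Young diagram is $N+s-r\in I$. The {\em content} $\cont(\mu)$ of a partition $\mu$ is the sum of the $\al_i$ over the residues $i$ of its nodes. If $\rho$ is an $e$-core, then $\cont(\mu)=\cont(\rho)+d\de$ if and only if $\mu$ has core $\rho$ and weight $d$, see \cite[2.7.41]{JK}. By \cite[Proposition 2.1]{Fa}, the weight of a partition of content $\theta$ is
\[
\wt(\theta):=(\La,\theta)-(\theta,\theta)/2.
\]

\begin{Theorem}\label{TCyc}
We have:
\begin{enumerate}
\item[{\rm(i)}] {\rm\cite[Remark 4.20]{KK}} The $\Z$-module $R^\La_\theta$ is free of finite rank.
\item[{\rm(ii)}] {\rm\cite[Theorem 4.20]{BK2}} The rank of $1_\bi R^\La_\theta1_\bj$ is the number of pairs of standard tableaux of the same shape with residue sequences $\bi$ and $\bj$.
\item[{\rm(iii)}] {\rm\cite[Proposition 3.10]{SVV}} The algebra $R^\La_{\theta,\Bbbk}$ is symmetric for every field $\Bbbk$.
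\item[{\rm(iv)}] {\rm\cite[Theorem 6.2]{KK}, \cite[\S12.13]{Kac}} If $\theta$ is the content of a partition of weight $d$, then $R^\La_{\theta,\Bbbk}$ has $p_J(d)$ simple modules for every field $\Bbbk$.
\end{enumerate}
\end{Theorem}

\section{The admissible quotient}\label{SAdm}

Each word $\bi\in I^\de$ contains every letter once. Let $\Asc(\bi)$ be the set of $i\in I$ which precede $i+1$ in $\bi$. Every subset of $I$ other than $\varnothing$ and $I$ arises in this way, since it defines an acyclic orientation of the $e$-cycle. We call $\bi$ {\em admissible} if $\Asc(\bi)=[0,j-1]$ for some $j\in J$. Equivalently, no letter $i\ne0$ precedes both $i-1$ and $i+1$. In particular, admissible words begin with $0$.

Let $\hat C_d$ be the quotient of $R_{d\de}$ by the ideal generated by all $1_{\bi^1}\otimes\dots\otimes1_{\bi^d}$ in which the words $\bi^1,\dots,\bi^d\in I^\de$ are not all admissible. For $j\in J$, put
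\[
\bl^j:=(0,1,\dots,j-1,e-1,e-2,\dots,j),\qquad e_j:=1_{\bl^j},
\]
so that $\Asc(\bl^j)=[0,j-1]$. Finally, put
\[
e_J:=\sum_{j\in J}e_j,\qquad\ga:=e_J^{\otimes d},\qquad B_d:=\ga\hat C_d\ga,\qquad B:=B_1.
\]
Juxtaposition induces homomorphisms $B_a\otimes B_b\to B_{a+b}$. For $b\in B$, we write $b[t]:=e_J^{\otimes t-1}\otimes b\otimes e_J^{\otimes d-t}$.

\subsection{The case $d=1$}
The elements $x_i:=x_{i,1}$ are central in $R_\de$. For $j,k\in J$, define
\[
z:=x_0e_J,\qquad c:=\sum_{j\in J}(x_j-x_0)e_j,\qquad a^{k,j}:=\psi(\bl^k,\bl^j).
\]
By \eqref{EPsi}, the element $a^{k,j}$ acts as multiplication by $\prod_{k\le i<j}(x_{i+1}-x_i)$.

\begin{Lemma}\label{LB}
We have:
\begin{enumerate}
\item[{\rm(i)}] In $B$, the relations $x_ie_j=(z+\de_{i,j}c)e_j$ and $c^2=0$ hold. Moreover, $ca^{k,j}=a^{k,j}c=0$ if $k\ne j$, and $a^{k,j}=0$ if $|k-j|>1$.
\item[{\rm(ii)}] There is a graded homomorphism $\Zig\to B$ with
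\[
\ze_j\mapsto e_j,\quad\zc_j\mapsto\zeta_jce_j,\quad\za^{j+1,j}\mapsto a^{j+1,j},\quad\za^{j,j+1}\mapsto(-1)^ja^{j,j+1}.
\]
\item[{\rm(iii)}] If $B^\circ$ denotes its image, then $B$ is the polynomial ring $B^\circ[z]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\kappa_i:=x_{i+1}-x_i$. If $U\subseteq I$ is not an initial segment, then $U=\Asc(\bi)$ for an inadmissible word $\bi$. So $\psi(\bl^k,\bi)\psi(\bi,\bl^j)$ vanishes in $B$. On $\Pol$, this product acts as multiplication by
\[
\prod_{i\in[0,j-1]\setminus U}\kappa_i\prod_{i\in U\setminus[0,k-1]}\kappa_i.
\]
First take $k=j$, and let $U$ be the symmetric difference of $[0,j-1]$ with $\{i\}$ for $i\neq j-1,j$, or with $\{j-1,j\}$. We obtain $\kappa_ie_j=0$ for $i\ne j-1,j$, and $\kappa_{j-1}\kappa_je_j=0$. These are the first two relations of (i). If $|k-j|>1$, take $U=[0,m-1]\cup\{m+1\}$ with $m=\min(j,k)$ to get $a^{k,j}=0$. If $k\ne j$, then $a^{k,j}c=(x_j-x_0)e_ka^{k,j}=0$, and likewise $ca^{k,j}=0$.

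Part (ii) follows from (i) and the identities $a^{j\pm2,j\pm1}a^{j\pm1,j}=a^{j\pm2,j}$ and
\[
a^{j,j+1}a^{j+1,j}=\kappa_je_j=-ce_j,\qquad a^{j+1,j}a^{j,j+1}=\kappa_je_{j+1}=ce_{j+1}.
\]

For (iii), let $R^\circ:=\bigoplus_{\bi,\bj}\psi(\bj,\bi)\Z[\kappa_0,\dots,\kappa_{e-1}]$. By \eqref{EPsi}, this is a subring of $R_\de$, and $R_\de$ is the polynomial ring $R^\circ[x_0]$. The ideal defining $\hat C_1$ is generated by elements of $R^\circ$. Hence $B$ is the polynomial ring in $z$ over the image of $e_JR^\circ e_J$, and this image is $B^\circ$ by (i).
\end{proof}

\subsection{A basis}
A {\em block permutation} is an element of $\Si_{de}$ which permutes the $d$ consecutive segments of length $e$ and preserves the order within each. Let $w_t$ be the one interchanging the segments $t$ and $t+1$. Its reduced words differ only by commutations, so $\tau_t:=\psi_{w_t}\ga$ involves no choice. It has degree $-(\de,\de)=0$. For $g\in\Si_d$, let $\tau_g$ be the product of the $\tau_t$ along a reduced word for $g$. We may assume that $\tau_g=\psi_w\ga$ for the corresponding block permutation $w$.

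Let $\mathscr D$ be the set of shortest representatives of $\Si_{de}/(\Si_e)^d$, and let $\mathbf 1\in R_{d\de}$ be the identity element of $R_\de^{\otimes d}$.

\begin{Lemma}\label{LFree}
The right $\hat C_1^{\otimes d}$-module $\hat C_d\mathbf 1$ is free with basis $\{\psi_w\mathbf 1\mid w\in\mathscr D\}$. The right $B^{\otimes d}$-module $B_d$ is free with basis $\{\tau_g\mid g\in\Si_d\}$.
\end{Lemma}

\begin{proof}
By Theorem~\ref{TBasis},
\[
M:=R_{d\de}\mathbf 1\otimes_{R_\de^{\otimes d}}\hat C_1^{\otimes d}=\bigoplus_{w\in\mathscr D}\psi_w\otimes\hat C_1^{\otimes d}.
\]
Let $w\in\mathscr D$ shuffle $d$ admissible words into a concatenation of words of weight $\de$. The first $e$ letters of the result come from prefixes of the given words. They include only one $0$, while every non-empty prefix contains a $0$. So they form one of the given words. Continuing in this way, we see that $w$ is a block permutation.

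Consequently, the ideal defining $\hat C_d$ annihilates $M$. The natural map $M\to\hat C_d\mathbf 1$ therefore has the inverse $x\mapsto x(\mathbf 1\otimes1)$, which proves the first claim. The second follows because only block permutations contribute to $\ga M\ga$.
\end{proof}

Put $z_t:=z[t]$, and consider the central element $\dd:=\prod_{i\in I}\prod_{r\ne t}(x_{i,t}-x_{i,r})$ of $R_{d\de}$. In the polynomial ring $B^{\otimes d}=(B^\circ)^{\otimes d}[z_1,\dots,z_d]$, each factor of $\dd$ is the sum of $z_t-z_r$ and a central nilpotent element, so it is not a zero divisor. By Lemma~\ref{LFree}, we have an inclusion
\begin{equation}\label{ELoc}
B_d\subseteq B_d[\dd^{-1}].
\end{equation}

\subsection{Block crossings}
We write $\De_{r,t}$ also for its image in $B_d$, and put
\[
\si_t:=\tau_t+\sum_{j\in J}\zeta_j\,e_j[t]\,e_j[t+1]\in B_d,\qquad\be_{r,t}:=\frac{\De_{r,t}}{z_t-z_r}\in B_d[\dd^{-1}].
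\]

\begin{Lemma}\label{LKey}
There are elements $\varphi_1,\dots,\varphi_{d-1}\in B_d[\dd^{-1}]$ which satisfy the braid relations and
\[
\varphi_tb=s_t(b)\varphi_t\quad(b\in B^{\otimes d}),\qquad\si_t=\varphi_t+\be_{t,t+1},\qquad\varphi_t^2=1-\be_{t,t+1}^2.
\]
\end{Lemma}

\begin{proof}
We first compute in $R_{d\de}[\dd^{-1}]$, which acts faithfully on $\Pol[\dd^{-1}]$. Fix $t$, suppress the tensor factors other than $t$ and $t+1$, and write
\[
x_i:=x_{i,t},\quad x_i':=x_{i,t+1},\quad c:=c[t],\quad c':=c[t+1],\quad h:=z_{t+1}-z_t.
\]
In $\tau_t$, each strand of the left block crosses each strand of the right block once. The crossing of the two strands labelled $i$ acts as $(\mathsf s_i+1)(x_i'-x_i)^{-1}$, where $\mathsf s_i$ interchanges $x_i$ and $x_i'$. Expanding, we get $\tau_t=\sum_{U\subseteq I}\tau^U$ in $\ga R_{d\de}[\dd^{-1}]\ga$, where $\tau^U$ is the term in which $\mathsf s_i$ is chosen exactly for $i\in U$. The only other crossings which contribute a factor are those of the left strand $i$ with the right strand $i+1$, one for each $i\in I$.

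\smallskip
\noindent{\em The mixed terms.}
If $i\in U$ and $i'\notin U$, then $\tau^U(x_i-x_{i'})^2=(x_i'-x_{i'})^2\tau^U$. In $B_d[\dd^{-1}]$ we have $(x_i-x_{i'})^2=0$ by Lemma~\ref{LB}(i), while $x_i'-x_{i'}$ is invertible, being $h$ plus a nilpotent element. So $\tau^U$ vanishes there.

\smallskip
\noindent{\em The term $U=I$.}
Define $\varphi_t:=\tau^I$. In this term the variables travel with the strands. So, whatever the two words are, $\varphi_t$ interchanges them and acts on polynomials by
\[
F\mapsto s_t(\pi_{t,t+1}F),\qquad\text{where}\quad\pi_{r,t}:=\prod_{i\in I}\frac{x_{i+1,t}-x_{i,r}}{x_{i,t}-x_{i,r}}
\]
and $s_t$ acts on the second index of all variables. The elements of $(e_JR_\de e_J)^{\otimes d}$ act as multiplications by polynomials, so $\varphi_tb=s_t(b)\varphi_t$. The braid relations hold as well: for example, both $\varphi_1\varphi_2\varphi_1$ and $\varphi_2\varphi_1\varphi_2$ send $F$ to $s_1s_2s_1(\pi_{1,2}\pi_{1,3}\pi_{2,3}F)$. Furthermore,
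\[
\varphi_t^2=\pi_{t+1,t}\,\pi_{t,t+1}=\prod_{i,i'\in I}(x'_{i'}-x_i)^{-(\al_i,\al_{i'})}.
\]
In $B_d[\dd^{-1}]$, on the idempotent $e_j\otimes e_k$, Lemma~\ref{LB}(i) gives
\[
x'_{i'}-x_i=h\,(1-c/h)^{\de_{i,j}}(1+c'/h)^{\de_{i',k}}(1+cc'/h^2)^{\de_{i,j}\de_{i',k}}.
\]
The rows and columns of the Cartan matrix sum to zero, so only the last factor survives in the product. Thus $\varphi_t^2=1-(\al_j,\al_k)cc'/h^2$ on $e_j\otimes e_k$. On the other hand, $\De^2(\ze_j\otimes\ze_k)$ equals $2\zc_j\otimes\zc_j$ if $j=k$, equals $\zc_j\otimes\zc_k$ if $|j-k|=1$, and is zero otherwise. Its image is always $(\al_j,\al_k)cc'(e_j\otimes e_k)$. Hence $\varphi_t^2=1-\be_{t,t+1}^2$.

\smallskip
\noindent{\em The term $U=\varnothing$.}
Start from $e_j\otimes e_k$, and consider the crossing of the left strand $i$ with the right strand $i+1$. The former has already passed the right strand $i$ exactly when $i\in\Asc(\bl^k)$. So it carries the variable $x_i'$ if $i<k$, and $x_i$ otherwise. Similarly, the latter carries $x_{i+1}$ if $i<j$, and $x_{i+1}'$ otherwise. The factors with $\min(j,k)\le i<\max(j,k)$ give the action of $a^{k,j}\otimes a^{j,k}$, and therefore
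\[
\tau^\varnothing(e_j\otimes e_k)=(a^{k,j}\otimes a^{j,k})\,\frac{\prod_{i<\min(j,k)}(x_{i+1}-x_i')\prod_{i\ge\max(j,k)}(x_{i+1}'-x_i)}{\prod_{i\in I}(x_i'-x_i)}.
\]
We evaluate this in $B_d[\dd^{-1}]$ by Lemma~\ref{LB}(i). For $|j-k|>1$ it is zero. For $|j-k|=1$ it is $(-1)^{\min(j,k)}(a^{k,j}\otimes a^{j,k})/h$. For $j=k$ it is $e_j\otimes e_j$ times
\[
(-1)^j\frac{(h-c)^2}{h(h-c+c')}=(-1)^j\,\frac{h-c-c'}{h}=-\zeta_j+\zeta_j\frac{c+c'}{h}.
\]
Comparing with Lemma~\ref{LB}(ii), we find $\tau^\varnothing=\be_{t,t+1}-\sum_j\zeta_je_j\otimes e_j$. Thus $\si_t=\varphi_t+\be_{t,t+1}$.
\end{proof}

\begin{Theorem}\label{TTheta}
The map $\Zig^{\otimes d}\to B^{\otimes d}$ extends to a graded homomorphism $\Theta\colon W_d\to B_d$ with $\Theta(s_t)=-\si_t$. Moreover,
\begin{equation}\label{EZ}
z_{t+1}\si_t=\si_tz_t+\De_{t,t+1},
\end{equation}
and $B_d$ is generated by $\Theta(W_d)$ and $z_1$.
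\end{Theorem}

\begin{proof}
By \eqref{ELoc}, we may substitute $\si_t=\varphi_t+\be_{t,t+1}$. This gives \eqref{EZ} at once, and together with \eqref{ECas} it gives $\si_tb=s_t(b)\si_t$ for $b\in(B^\circ)^{\otimes d}$. Since $\be_{t+1,t}=-\be_{t,t+1}$, the elements $\varphi_t$ and $\be_{t,t+1}$ anticommute, so $\si_t^2=1$. Clearly $\si_r$ and $\si_t$ commute if $|r-t|>1$.

For the remaining braid relation, take $t=1$ to simplify notation. By \eqref{ECas}, we have $\De_{23}\De_{12}=\De_{12}\De_{13}=\De_{13}\De_{23}$ and $\De_{12}\De_{23}=\De_{23}\De_{13}=\De_{13}\De_{12}$. Partial fractions then give the Fomin--Kirillov relations \cite{FK}
\[
\be_{23}\be_{12}-\be_{12}\be_{13}=\be_{13}\be_{23},\qquad\be_{12}\be_{23}-\be_{23}\be_{13}=\be_{13}\be_{12}.
\]
Expanding and moving the $\varphi$'s to the left, we get
\begin{align*}
\si_1\si_2\si_1={}&\varphi_1\varphi_2\varphi_1+\varphi_1\varphi_2\be_{12}+\varphi_2\varphi_1\be_{23}+\varphi_1(\be_{23}\be_{12}-\be_{12}\be_{13})+\varphi_2\be_{13}\be_{12}\\
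&+\be_{13}+\be_{12}(\be_{23}\be_{12}-\be_{12}\be_{13}),\\
\si_2\si_1\si_2={}&\varphi_2\varphi_1\varphi_2+\varphi_1\varphi_2\be_{12}+\varphi_2\varphi_1\be_{23}+\varphi_1\be_{13}\be_{23}+\varphi_2(\be_{12}\be_{23}-\be_{23}\be_{13})\\
&+\be_{13}+\be_{23}(\be_{12}\be_{23}-\be_{23}\be_{13}).
\end{align*}
These agree term by term, as $\be_{12}\be_{13}\be_{23}=\be_{23}\be_{13}\be_{12}$ by \eqref{ECas}. So $\Theta$ exists. The last assertion follows from Lemmas~\ref{LB}(iii) and~\ref{LFree} and from \eqref{EZ}.
\end{proof}

\subsection{Merges and splits}
Let $\la$ be a colored composition of $d$. For a part of size $m$ and color $j$, repeat every letter of $\bl^j$ in place $m$ times, and let $\bl(\la)\in I^{d\de}$ be the concatenation of the resulting words. Replacing each of these runs $i^m$ by $1_{i^{(m)}}$, we obtain the {\em Gelfand--Graev idempotent} $\ga_\la\in R_{d\de}$. We have $\ga_\la=\partial_\la y_\la$, where $\partial_\la$ is the tensor product of the elements $\psi_{w_0}$ and $y_\la\in\PP$ is a monomial.

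The group $G_\la:=\Si_\la^I$ acts on $\PP$ by $g(x_{i,t})=x_{i,g_i(t)}$, and $\ga_\la$ projects $\Pol$ onto $\PP^{G_\la}1_{\bl(\la)}$. An element of $\ga_\mu R_{d\de}\ga_\la$ is therefore determined by the map $\PP^{G_\la}\to\PP^{G_\mu}$ that it induces.

Suppose that $\la$ refines $\mu$. Let $(r,t)$ run over the pairs $r<t$ lying in one part of $\mu$ but in different parts of $\la$, and let $j=j(r,t)$ be their color. The polynomials
\begin{gather*}
P^-:=\prod_{(r,t)}\prod_{i<j}(x_{i,t}-x_{i+1,r}),\qquad P^+:=\prod_{(r,t)}\prod_{i\ge j}(x_{i+1,t}-x_{i,r}),\\
V:=\prod_{(r,t)}\prod_{i\in I}(x_{i,t}-x_{i,r})
\end{gather*}
are $G_\la$-invariant. By \eqref{EPsi}, the element $\psi(\bl(\mu),\bl(\la))$ acts as multiplication by $P^+$, and $\psi(\bl(\la),\bl(\mu))$ acts as multiplication by $\pm P^-$, the sign being $\prod_{(r,t)}(-1)^j$. With this sign, put
\[
v_{\la,\mu}:=\pm\psi(\bl(\la),\bl(\mu))\,\ga_\mu,\qquad u_{\mu,\la}:=\partial_\mu\,y_\la\,\psi(\bl(\mu),\bl(\la))\,\ga_\la.
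\]
Using \eqref{EDem}, and summing over $G_\la$ first, we see that these elements act on invariants by
\begin{equation}\label{EMS}
v_{\la,\mu}\colon F\mapsto P^-F,\qquad u_{\mu,\la}\colon F\mapsto\sum_{g\in G_\mu/G_\la}g(P^+F/V).
\end{equation}
In particular, $v_{\la,\mu}\in\ga_\la R_{d\de}\ga_\mu$ and $u_{\mu,\la}\in\ga_\mu R_{d\de}\ga_\la$.

If $\omega$ is the refinement of $\la$ into parts of size $1$, we write $u_\la:=u_{\la,\omega}$, $v_\la:=v_{\omega,\la}$ and $e_\la:=\ga_\omega$. Thus $\Theta(\ze_\la)=e_\la$. It is clear from \eqref{EMS} that
\begin{equation}\label{ETrans}
u_\mu=u_{\mu,\la}u_\la,\qquad v_\mu=v_\la v_{\la,\mu}
\end{equation}
whenever $\la$ refines $\mu$. The elements $u_\la$ and $v_\la$ are homogeneous, and they are the tensor products of the corresponding elements for the single parts of $\la$.

\begin{Lemma}\label{LBubble}
In $R_{d\de}$ we have $u_\la v_\la=|\Si_\la|\,\ga_\la$.
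\end{Lemma}

\begin{proof}
We may assume that $\la$ has one part, of color $j$. By \eqref{EMS}, $u_\la v_\la$ acts on invariants as multiplication by $\sum_{g\in G_\la}g(P^+P^-/V)$. This sum is a polynomial, being the image of $1$, and it has degree $0$. We may therefore compute it at the point $x_{i,t}=t$.

For $i\ge j$, the term indexed by $g$ contains the factor $\prod_{r<t}(g_{i+1}(t)-g_i(r))$. This is non-zero only if $g_{i+1}^{-1}g_i(r)\le r$ for all $r$, that is, only if $g_i=g_{i+1}$. For $i<j$, the factor $\prod_{r<t}(g_i(t)-g_{i+1}(r))$ leads to the same conclusion. So only the $d!$ terms with all $g_i$ equal contribute, and each of them equals $1$.
\end{proof}

\begin{Proposition}\label{PSym}
In $B_{d,\Q}$ we have $v_\la u_\la=\Theta(m_\la)$.
\end{Proposition}

\begin{proof}
Again we may assume that $\la$ has one part, of color $j$. Write $u:=u_\la$, $v:=v_\la$ and $m:=\Theta(m_\la)$. The case $d=1$ is trivial.

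Let $d=2$. Then $(-1)^jvu$ interleaves two copies of $\bl^j$, crosses each pair of equal letters, and separates the copies again. This uses $\binom e2+e+\binom e2=e^2$ crossings, so it is a reduced expression for $w_1$. Hence $vu=-\zeta_j\tau_1e_\la=(1-\zeta_j\si_1)e_\la=m$.

In general, let $\nu$ be the refinement of $\la$ whose only part of size greater than $1$ is $\{t,t+1\}$. By the case $d=2$, \eqref{ETrans} and Lemma~\ref{LBubble},
\[
u\,\Theta(1+\zeta_js_t)=u_{\la,\nu}u_\nu v_\nu u_\nu=2u.
\]
Hence $u\Theta(g)=\eps_\la(g)u$ for all $g\in\Si_d$, and so $um=d!\,u$. The element $vu$ has degree $0$ by Lemma~\ref{LBubble}. By Lemmas~\ref{LB} and~\ref{LFree}, it is a linear combination of the $\tau_ge_\la$, and so it lies in $\Theta(\ze_\la\Z\Si_d)$. Therefore
\[
d!\,vu=vum=km
\]
for some $k\in\Z$. Multiplying on the left by $u$ gives $(d!)^2u=k\,d!\,u$. If $u\ne0$ in $\hat C_{d,\Q}$, then $k=d!$, as required.

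Otherwise $\ga_\la=0$ in $\hat C_{d,\Q}$ by Lemma~\ref{LBubble}, and hence $1_{\bl(\la)}=0$ by \S\ref{SSDiv}. But $\bl(\la)$ is a shuffle of $d$ copies of $\bl^j$, so $1_{\bl(\la)}\hat C_d$ contains a copy of $(e_j\hat C_1)^{\otimes d}$ by Lemma~\ref{LFree}. Thus $e_j=0$ in $\hat C_{1,\Q}$, and both sides of the required identity vanish.
\end{proof}

\section{RoCK blocks and wreath products}\label{SRock}

\subsection{Abaci}\label{SSAb}
On an abacus with $e$ runners and $N$ beads, a partition $\mu$ has beads at the positions $\mu_r+N-r$ for $1\le r\le N$, and gaps elsewhere; see \cite[\S2.7]{JK}. We write $(a,i)$ for the position $ea+i$, which lies in row $a$ on runner $i\in I$. An $e$-core $\rho$ is a {\em $d$-Rouquier core} if, for some $N$, the numbers $b_i$ of its beads on the runners satisfy
\[
b_i\ge b_{i-1}+d-1\qquad(i\in J).
\]

From now on we fix $d\ge1$ and such $\rho$ and $N$. Adding a multiple of $e$, we may assume that $N\ge|\rho|+de$. We rotate the labels so that $\La=\La_N$, as in \S\ref{SSCyc}, and put $\theta:=\cont(\rho)$. The RoCK block of Theorem~\ref{TA} is then $R^\La_{\theta+d\de}$.

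Adding a node of residue $i$ moves a bead to the next position, from runner $i-1$ to runner $i$. Sliding a bead to the next row on runner $i$ adds a node to the $i$th component of the $e$-quotient.

\begin{Lemma}\label{LAb}
Let $\nu$ be a partition with core $\rho$ and weight less than $d$.
\begin{enumerate}
\item[{\rm(i)}] If nodes with residue sequence $\bi\in I^\de$ can be added successively to $\nu$, then $\bi$ is admissible.
\item[{\rm(ii)}] For $\bi=\bl^j$, the resulting partitions are those obtained by adding a node to the component $j-1$ or $j$ of the $e$-quotient of $\nu$. Each of them arises in exactly one way.
\end{enumerate}
\end{Lemma}

\begin{proof}
The abacus of $\nu$ has the following property:
\begin{equation}\label{EStar}
\text{if $i\in J$ and $(a,i-1)$ is a bead, then $(a,i)$ is a bead.}
\end{equation}
Otherwise the runners $i-1$ and $i$ would contribute at least $(a-b_{i-1}+1)+(b_i-a)\ge d$ to the weight.

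(i) Suppose that a letter $i\ne0$ precedes both $i-1$ and $i+1$. When its turn comes, the runners $i-1$ and $i$ are still untouched, and \eqref{EStar} forbids the move.

(ii) The first step moves a bead from $(a-1,e-1)$ to $(a,0)$ for some $a$. This creates a new bead and a new gap. By \eqref{EStar}, the steps with residues $1,\dots,j-1$ can only push the new bead along row $a$. Likewise, the steps with residues $e-1,\dots,j+1$ can only push the new gap back along row $a-1$. The net effect is to move a bead from $(a-1,j)$ to $(a,j-1)$. By \eqref{EStar}, all these steps are possible if and only if
\begin{equation}\label{ECond}
\text{$(a-1,j)$ is a bead of $\nu$ and $(a,j-1)$ is a gap of $\nu$.}
\end{equation}
The last step, of residue $j$, must move the new bead or fill the new gap. The final result is to slide a bead of $\nu$ from row $a-1$ to row $a$, on runner $j$ or $j-1$ respectively. Conversely, if one of these slides is possible in $\nu$, then \eqref{ECond} holds by \eqref{EStar}.
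\end{proof}

\subsection{Removing the core}
Deleting all removable nodes of a given residue from a core that has such nodes interchanges two adjacent runners, and so yields a core. Hence $\rho$ is reached from the empty partition by a chain of cores, in which the $k$th step adds $n_k$ addable nodes of one residue $i_k$. A core is the only partition with its content. So there are exactly $\prod_kn_k!$ standard tableaux with residue sequence $i_1^{n_1}i_2^{n_2}\cdots$, all of shape $\rho$. Put
\[
e_\rho:=1_{i_1^{(n_1)}}\otimes1_{i_2^{(n_2)}}\otimes\cdots\in R_\theta,\qquad C_f:=(e_\rho\otimes1)R^\La_{\theta+f\de}(e_\rho\otimes1)\quad(0\le f\le d).
\]
By Theorem~\ref{TCyc} and \S\ref{SSDiv}, the algebra $C_f$ is $\Z$-free, it is symmetric over every field, and
\begin{equation}\label{ERank}
\rank\big((e_\rho\otimes 1_\bi)\,C_f\,(e_\rho\otimes 1_\bj)\big)=\sum_\mu K(\mu,\bi)K(\mu,\bj).
\end{equation}
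Here $K(\mu,\bi)$ is the number of ways to obtain $\mu$ from $\rho$ by adding nodes with residue sequence $\bi$. In particular, $C_0=\Z e_\rho$.

\begin{Lemma}\label{LOm}
For $1\le f\le d$, the map $x\mapsto e_\rho\otimes x$ induces a surjective graded homomorphism $\Omega\colon\hat C_f\to C_f$.
\end{Lemma}

\begin{proof}
The map $R_{f\de}\to C_f$ factors through $\hat C_f$ by \eqref{ERank} and Lemma~\ref{LAb}(i).

Let $1'$ be the identity of $R_\theta\otimes R_{f\de}$. By Theorem~\ref{TBasis}, the $R_\theta\otimes R_{f\de}$-bimodule $1'R_{\theta+f\de}1'$ is generated by the elements $1'\psi_w1'$, where $w$ is a shortest double coset representative. Such a $w$ interchanges the last $m$ positions of the first factor with the first $m$ positions of the second, for some $m\ge0$.

Suppose that $1'\psi_w1'1_\bi\ne0$ in $R^\La_{\theta+f\de}$. Then the two interchanged subwords of $\bi$ have the same weight $\eta$, so $\bi$ has prefixes of weights $\theta-\eta$ and $\theta+\eta$. By Theorem~\ref{TCyc}(ii), both are contents of partitions. Since $\wt(\theta)=0$, we get
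\[
0\le\wt(\theta-\eta)+\wt(\theta+\eta)=-(\eta,\eta).
\]
Thus $\eta=k\de$ with $k\geq 0$, and $0\le\wt(\theta-\eta)=-k$. So $w=1$. Hence $C_f$ is the image of $e_\rho R_\theta e_\rho\otimes R_{f\de}$, and the first factor acts through $C_0=\Z e_\rho$.
\end{proof}

We use the same symbols for elements of $\hat C_f$ and their images in $C_f$.

\begin{Lemma}\label{LRank}
We have $\rank\ga C_d\ga=d!\,(4e-6)^d=\rank W_d$.
\end{Lemma}

\begin{proof}
Let $k_i$ be the number of $j\in J$ with $i\in\{j-1,j\}$. Then $k_0=k_{e-1}=1$, and $k_i=2$ otherwise. Let $\mu$ have core $\rho$ and weight $d$. Suppose that the $i$th component of its $e$-quotient has size $d_i$ and admits $f_i$ standard tableaux. By Lemma~\ref{LAb}(ii),
\[
\sum_{\bj\in J^d}K(\mu,\bl^{j_1}\cdots\bl^{j_d})=d!\prod_{i\in I}\frac{k_i^{d_i}f_i}{d_i!}.
\]
By \eqref{ERank}, we must sum the square of this over $\mu$. The sum of $f_i^2$ over all partitions of $d_i$ is $d_i!$, so the result is
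\[
(d!)^2\sum_{d_0+\dots+d_{e-1}=d}\ \prod_{i\in I}\frac{k_i^{2d_i}}{d_i!}=d!\Big(\sum_{i\in I}k_i^2\Big)^d=d!\,(4e-6)^d.\qedhere
\]
\end{proof}

\subsection{The truncation $\ga C_d\ga$}

\begin{Theorem}\label{TXi}
There is a graded isomorphism $\Xi\colon W_d\iso\ga C_d\ga$ with the following properties:
\begin{enumerate}
\item[{\rm(i)}] $\Xi$ agrees with $\Omega\circ\Theta$ on $W_d^0$;
\item[{\rm(ii)}] if $e>2$ or $t=1$, then for each $x\in\ze_j\Zig\ze_k$ there is $b\in e_jBe_k$ with $\Xi(x[t])=b[t]$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Lemma~\ref{LRank}, it suffices to construct a graded surjection with these properties. By Theorem~\ref{TTheta} and Lemma~\ref{LOm}, the algebra $\ga C_d\ga$ is generated by $\Omega\Theta(W_d)$ and $z_1$.

Let $\bar B:=e_JC_1e_J$. This is a graded $\Z$-free quotient of $B$. The cyclotomic relations involve only the first strand, so $b\mapsto b[1]$ induces a homomorphism $\bar B\to\ga C_d\ga$. By \eqref{ERank} and Lemma~\ref{LAb}(ii), the ring $e_j\bar Be_j$ has rank $2$. It is generated by $ze_j$ and $ce_j$, so it has rank $1$ in each of the degrees $0$ and $2$. Similarly, if $|k-j|=1$, then $e_k\bar Be_j=a^{k,j}\Z[z]$ has rank $1$, so it is spanned by $a^{k,j}$.

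Suppose that $e>2$, and put $\Xi:=\Omega\circ\Theta$. Given $j\in J$, choose $k\in J$ with $|k-j|=1$. For any prime $p$, a symmetrizing form on $\bar B_{\F_p}$ pairs $e_j\bar B_{\F_p}e_k$ perfectly with $e_k\bar B_{\F_p}e_j$. Hence $ce_j=\pm a^{j,k}a^{k,j}$ is non-zero modulo every prime, and so it spans $e_j\bar B^2e_j$. Thus $z\in\sum_j\Z ce_j$ in $\bar B$. It follows that $z_1\in\Xi(W_d)$, and $\Xi$ is surjective.

Suppose that $e=2$, so that $\Zig=\Z[\zc_1]/(\zc_1^2)$. Choose $b\in\Z z+\Z c$ whose image spans $\bar B^2$, taking $b=z$ if $c=0$ in $\bar B$. In $\ga C_d\ga$, put $b_1:=b[1]$ and $b_{t+1}:=\si_tb_t\si_t$. We claim that
\[
b_t^2=0,\qquad b_rb_t=b_tb_r,\qquad\si_tb_r=b_{s_t(r)}\si_t.
\]
Write $c=kb$ in $\bar B$ with $k\in\Z$, so that $c[t]=kb_t$ for all $t$. If $k\ne0$, the claim follows from the same relations for the $c[t]$, as $C_d$ is torsion-free. If $k=0$, then every $\De_{t,t+1}$ vanishes in $C_d$. So $b_t=z_t$ by \eqref{EZ}, and the claim follows from \eqref{EZ} and $\bar B^4=0$. We may thus define $\Xi$ by $s_t\mapsto-\si_t$ and $\zc_1[t]\mapsto b_t$. Its image contains $c[1]$, $z_1$ and all $\si_t$, so it is surjective.
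\end{proof}

\section{RoCK blocks and doubles}\label{SMain}

Put $R:=R^\La_{\theta+d\de}$ and $C:=C_d$, and identify $W_d$ with $\ga C\ga$ by $\Xi$. Since $C$ is torsion-free, Lemma~\ref{LBubble}, Proposition~\ref{PSym} and Theorem~\ref{TXi}(i) give the following identities in $C$:
\begin{equation}\label{EUV}
u_\la v_\la=|\Si_\la|\,\ga_\la,\qquad v_\la u_\la=m_\la.
\end{equation}
We write $a_\la:=\deg u_\la=-\deg v_\la$.

\subsection{Integral homomorphisms}
Let $\phi\in\Hom_{W_d}(M_\la,M_\mu)$. By \eqref{EUV}, there is a unique $\hat\phi\in\ga_\mu C_\Q\ga_\la$ such that
\begin{equation}\label{EHat}
v_\mu\hat\phi\,u_\la=\phi(m_\la),
\end{equation}
namely $\hat\phi=u_\mu\phi(m_\la)v_\la/(|\Si_\mu||\Si_\la|)$. The assignment $\phi\mapsto\hat\phi$ is additive and injective, it raises degrees by $a_\mu-a_\la$, and it sends the identity of $M_\la$ to $\ga_\la$.

It also respects composition. Indeed, if $\phi(m_\la)=m_\mu w$, then $\hat\phi u_\la=u_\mu w$ by \eqref{EUV}. So for $\chi\colon M_\mu\to M_\nu$ we have $v_\nu\hat\chi\hat\phi u_\la=\chi(m_\mu)w=\chi\phi(m_\la)$.

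We call $\phi$ {\em integral} if $\hat\phi\in C$. Sums and composites of integral homomorphisms are integral.

\begin{Lemma}\label{LInt}
We have:
\begin{enumerate}
\item[{\rm(i)}] If $\la$ and $\mu$ are sorted, every homomorphism $M_\la\to M_\mu$ of degree $0$ is integral.
\item[{\rm(ii)}] Suppose that $\la$ has a part $\{t\}$ of color $k$, and that $\mu$ is obtained by giving this part the color $j$. Let $x\in\ze_j\Zig\ze_k$, and assume that $e>2$ or $t=1$. Then left multiplication by $x[t]$ is an integral homomorphism $M_\la\to M_\mu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) By \eqref{EDeg0} and Lemma~\ref{LWeb}, it suffices to consider merges and splits. If $\la$ refines $\mu$, then \eqref{ETrans} and \eqref{EUV} give
\[
v_\mu\,u_{\mu,\la}\,u_\la=m_\mu=v_\la\,v_{\la,\mu}\,u_\mu.
\]
By \eqref{EHat}, the merge corresponds to $u_{\mu,\la}\in C$ and the split to $v_{\la,\mu}\in C$.

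(ii) Let $\la'$ and $\la''$ consist of the parts before and after $\{t\}$, and let $b$ be as in Theorem~\ref{TXi}(ii). Then
\[
v_\mu(\ga_{\la'}\otimes b\otimes\ga_{\la''})u_\la=v_{\la'}u_{\la'}\otimes b\otimes v_{\la''}u_{\la''}=x[t]\,m_\la,
\]
where $b$ is represented by an element of $e_jR_\de e_k$. So the homomorphism corresponds to $\ga_{\la'}\otimes b\otimes\ga_{\la''}\in C$.
\end{proof}

\subsection{The Morita equivalence}
Let $n\ge d$, and recall $\Mat$, $S$, $T$ and $\xi$ from \S\ref{SSDouble}. Each $\ga_\la\in C$ is an idempotent of $R$. Consider the graded projective $R$-module
\[
\Gamma:=\bigoplus_{A\in\Mat}R\ga_{\col A}\langle a_{\col A}\rangle
\]
and the graded algebra
\[
E:=\End_R(\Gamma)^{\rm op}=\bigoplus_{A',A\in\Mat}\ga_{\col A'}\,C\,\ga_{\col A}\,\langle a_{\col A}-a_{\col A'}\rangle.
\]
As an ungraded ring, $E$ is an idempotent truncation of a matrix ring over $R$. By Theorem~\ref{TCyc}, it is $\Z$-free of finite rank and symmetric over every field.

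\begin{Theorem}\label{TMain}
The graded algebras $T$ and $E$ are isomorphic.
\end{Theorem}

\begin{proof}
Rearranging parts, we identify $M_{\row A}$ with $M_{\col A}$ for each $A$. Then $\phi\mapsto\hat\phi$ defines a unital graded embedding of $S$ in $E_\Q$, which we regard as an inclusion.

We claim that $T\subseteq E$. By Lemma~\ref{LInt}(i), we have $S^0\subseteq E$. Consider a non-zero generator \eqref{EGen}, so that $|j-k|\le1$. The colored compositions $\row A$ and $\row A'$ agree except possibly for the color of the first part, which has size $1$. Sort the other parts, and insert the first part just after those of color less than $\max(j,k)$, say at position $t$. The same permutation turns $\row A$ and $\row A'$ into colored compositions $\la$ and $\mu$, and both of these are sorted. If $e=2$, then $t=1$. The generator now factors as
\[
M_{\col A}\iso M_\la\xrightarrow{\ x[t]\ }M_\mu\iso M_{\col A'},
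\]
where the outer maps have degree $0$. All three maps are integral by Lemma~\ref{LInt}, and the claim follows.

If all parts of $\la$ and $\mu$ have size $1$, then $\hat\phi=\phi(\ze_\la)$. So $\phi\mapsto\hat\phi$ maps $\Hom_{W_d}(M_\la,M_\mu)$ onto $\ze_\mu W_d\ze_\la=\ga_\mu C\ga_\la$. Hence $\xi S\xi=\xi E\xi$. By Lemma~\ref{LT}(i) and Theorem~\ref{TDouble}, all hypotheses of Lemma~\ref{LOrders} hold, and $T=E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
By Theorems~\ref{TDouble} and~\ref{TMain}, we have $\End_R(\Gamma)^{\rm op}\cong D_Q(n,d)$ as graded algebras. It remains to show that $\Gamma$ is a generator, that is, that the ideal $\mathcal I$ generated by the idempotents $\ga_{\col A}$ is all of $R$.

Let $p$ be a prime and $\Bbbk:=\bar\F_p$. The simple $E_\Bbbk$-modules correspond bijectively to the simple $R_\Bbbk$-modules which are not annihilated by $\mathcal I$. By Lemma~\ref{LT}(ii) and Theorem~\ref{TCyc}(iv), both $E_\Bbbk$ and $R_\Bbbk$ have $p_J(d)$ simple modules. Hence $(R/\mathcal I)_\Bbbk$ has no simple modules, so it is zero. This holds for every $p$, and $R/\mathcal I$ is a finitely generated abelian group. Therefore $\mathcal I=R$.
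\end{proof}

\end{document}
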